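\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\GK}{\mathrm{K}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\SSup}{\operatorname{SS}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
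\newcommand{\res}{\operatorname{res}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\HO}{\mathrm{H}}

\title[Monodromy and the semicanonical basis]{Monodromy, characteristic cycles and the semicanonical basis of a quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The unipotent enveloping algebra of a quiver is realised both by constructible functions and by Lagrangian cycles on the strictly seminilpotent variety. Hennecart conjectured that the resulting isomorphism sends the semicanonical basis to the fundamental classes of the irreducible components, up to sign. We disprove this, already for Dynkin quivers of type $D_6$, and prove a corrected statement for every quiver: the coefficients of a Lusztig sheaf in the semicanonical basis are, up to sign, the traces of the monodromy on its microlocal stalks, whose dimensions are the multiplicities of the characteristic cycle.

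We deduce one half of a conjecture of Geiss, Leclerc and Schr\"oer on singular supports. We also prove the predicted equality, with the appropriate signs, for all rigid components and in types $A_n$ ($n\leq5$) and $D_4$. In type $D_{13}$, it fails even in absolute value.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Realisations of the unipotent enveloping algebra}
A quiver $Q$, possibly with loops, determines a generalised Kac--Moody algebra. The enveloping algebra of its positive part can be built from perverse sheaves \cite{Lus91}, from constructible functions \cite{Lus00,Boz16}, or from Lagrangian cycles. Each construction comes with its own basis.

Fix a dimension vector $\dd$. Let $X_\dd$ be the representation space of $Q$, let $\CP_\dd$ be Lusztig's category of perverse sheaves on it, and let $\Lambda_\dd\subset\Tan^*X_\dd$ be the strictly seminilpotent variety. The main theorem of \cite{Hen22} gives isomorphisms of $\Z$-modules
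\begin{equation}\label{eq:isos}
 \Fun^{\mathrm{sph}}(\Lambda_\dd)\xleftarrow{\ \Theta\ }\GK_0(\CP_\dd)\xrightarrow{\ \CC\ }\HO^{\mathrm{BM}}_{\mathrm{top}}(\Lambda_\dd,\Z),
\end{equation}
compatible with the products after a twist by signs. Here $\CC$ is the characteristic cycle and $\Theta=\res^{-1}\circ\chi$, where $\chi$ is the stalk Euler characteristic and $\res$ is the restriction of spherical functions to the zero section.

The two outer terms have bases indexed by the irreducible components $Z$ of $\Lambda_\dd$. On the right, these are the classes $[Z]$. On the left, they are the \emph{semicanonical} functions $f_Z$, with generic value $1$ on $Z$ and $0$ on the other components. We write
\[
 \Theta(\SF)=\sum_Z\rho_Z(\SF)f_Z,\qquad \CC(\SF)=\sum_Zm_Z(\SF)[Z].
\]

\subsection{The comparison conjecture}
The diagram in the main theorem of \cite{Hen22} has one arrow left undescribed, namely $\CC\circ\Theta^{-1}$. It is conjectured in \cite[\S9]{Hen22} to send $f_Z$ to $(-1)^{\langle\dd,\dd\rangle}[Z]$. The sign has to depend on $Z$: for $Q=A_2$ and $\dd=(1,1)$, the two simple perverse sheaves have images $f_{\{x=0\}}$ and $-f_{\{\xi=0\}}$ under $\Theta$. We therefore consider the following weaker statement.

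\begin{conjecture}\label{conj}
For every component $Z$, there is a sign $\varepsilon_Z$ such that $\rho_Z=\varepsilon_Zm_Z$.
\end{conjecture}

Allowing arbitrary scalars would change nothing, because the maps \eqref{eq:isos} are isomorphisms over $\Z$.

\subsection{The main results}

\subsubsection{The trace formula}
Let $S_Z$ be the projection of $Z$ to $X_\dd$. The multiplicity $m_Z(\SF)$ of a perverse sheaf is the dimension of its microlocal stalk $\Phi_Z(\SF)$. This is a space of vanishing cycles, so it carries a monodromy operator $T$ (\S\ref{ss:stalks}).

\begin{theorem}\label{thm:trace}
Let $Q$ be any quiver and $\SF\in\CP_\dd$.
\begin{enumerate}
\item For every $(x,\xi)\in\Lambda_\dd$, viewing $\xi$ as a linear function on $X_\dd$, we have
\[
 \Theta(\SF)(x,\xi)=\sum_j(-1)^j\Tr\big(T,\HO^j(\phi_{\xi-\xi(x)}\SF)_x\big).
\]
\item For every component $Z$, we have
\[
 \rho_Z(\SF)=(-1)^{\dim S_Z}\Tr\big(T,\Phi_Z(\SF)\big).
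\]
\end{enumerate}
In particular, $|\rho_Z(\SF)|\leq m_Z(\SF)$. Conjecture \ref{conj} holds for $Z$ if and only if the only eigenvalue of $T$ on the spaces $\Phi_Z(\SF)$, $\SF\in\CP_\dd$, is $(-1)^{\dim S_Z}\varepsilon_Z$.
\end{theorem}

\begin{corollary}\label{cor:support}
If $f_Z$ occurs in $\Theta(\SF)$, then $Z\subset\SSup(\SF)$. If $\SF$ is simple and $\SSup(\SF)=Z$ is irreducible, then $\Theta(\SF)=\pm f_Z$.
\end{corollary}

\subsubsection{Gradable components}
We call $Z$ \emph{gradable} if a general $(x,\xi)\in Z$ is isomorphic to $(x,z\xi)$ for all $z\in\C^*$.

\begin{theorem}\label{thm:positive}
If $Z$ is gradable, then $\rho_Z=(-1)^{\dim S_Z}m_Z$. This applies to every component with a dense orbit, and to all components when $Q$ has type $A_n$ with $n\leq5$ or type $D_4$.
\end{theorem}

\subsubsection{Counterexamples}

\begin{theorem}\label{thm:negative}
\begin{enumerate}
\item If $Q$ has a full subquiver of type $D_6$, then Conjecture \ref{conj} is false for $Q$. In particular, it is false in types $D_n$ $(n\geq6)$, $E_7$ and $E_8$, for every orientation.
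\item If $Q$ has a full subquiver of type $D_{13}$, there are a simple Lusztig sheaf $\SF$ and a component $Z$ such that $|\rho_Z(\SF)|<m_Z(\SF)$.
\end{enumerate}
\end{theorem}

We do not decide the conjecture for the remaining Dynkin types, which are $A_n$ ($n\geq6$), $D_5$ and $E_6$.

\subsection{Earlier work}
The problem goes back to a conjecture of Lusztig for the Steinberg variety \cite[4.17]{Lus97}. For Dynkin quivers, Geiss, Leclerc and Schr\"oer conjectured that the $f_Z$ occurring in a canonical basis element are indexed by the components of its singular support \cite[\S1.5]{GLS05}. Corollary \ref{cor:support} is one of the two inclusions, for all quivers.

The closest work is that of Deng and Xu \cite{DX22}. They formulate the equality $\rho_Z=(-1)^{\dim S_Z}m_Z$ in type $A$, prove it for $A_2$, and reduce it in general type $A$ to the vanishing of the Euler characteristic of certain Milnor fibres. Following \cite{CFMMX}, they use the Euler characteristic of $\phi_\xi\SF$ as a candidate for $\Theta(\SF)$. Theorem \ref{thm:trace} comes from replacing this Euler characteristic by a Lefschetz number, which A'Campo's theorem \cite{AC73} computes. In type $A$, Droschl has recently determined $m_Z$ for rigid $Z$ \cite[Theorem 4.2]{Dro26}. Traces of a different, tame Galois, monodromy appear in Fei's bases for symmetrizable Kac--Moody algebras \cite{Fei26}.

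Our counterexamples rely on the cluster-tilting modules of \cite{BIRS09,BIRS11}, and on the descriptions of flag varieties and generic modules in \cite{GLS12}.

\subsection{Notations and conventions}\label{ss:notations}
\begin{enumerate}
\item Varieties are complex and sheaves have rational coefficients. Shifts are normalised on $X_\dd$ rather than on the stack $X_\dd/\mathrm{GL}_\dd$. This changes $\chi$ by a sign depending only on $\dd$.
\item We identify $\Tan^*X_\dd$ with the space of representations $(x,\xi)$ of the double quiver. The moment map is $\mu_\dd$.
\item A flag of type $\nu=((i_1,n_1),\dots,(i_t,n_t))$ is a chain of graded subspaces $0=F_0\subset\dots\subset F_t=\C^\dd$ such that $F_k/F_{k-1}$ has dimension $n_k\geq0$ and is concentrated at the vertex $i_k$. We let $Y_\nu$ be the smooth variety of pairs $(x,F)$ with $xF_k\subset F_k$, we let $\pi_\nu\colon Y_\nu\to X_\dd$ be the projection, and we put $L_\nu=(\pi_\nu)_*\Q$.
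\item For $(x,\xi)\in\mu_\dd^{-1}(0)$, we let $\Fl_\nu(x,\xi)$ be the scheme of flags of type $\nu$ with $xF_k\subset F_k$ and $\xi F_k\subset F_{k-1}$. The variety $\Lambda_\dd$ is the locus where one of these schemes is nonempty.
\item The complexes $L_\nu$ are direct sums of shifts of objects of $\CP_\dd$, and their classes span $\GK_0(\CP_\dd)$ \cite{Hen22}. By the definition of the convolution products,
\begin{equation}\label{eq:theta}
 \Theta(L_\nu)(x,\xi)=\chi(\Fl_\nu(x,\xi)).
\end{equation}
\end{enumerate}

\section{Vanishing cycles and flags}
In this section, we prove Theorem \ref{thm:trace}.

\subsection{Traces of monodromy}
We normalise vanishing cycles by the triangle $\phi_g\SF\to\SF|_{g=0}\to\psi_g\SF\to$, so that $\phi_g$ preserves perversity. The monodromy $T$ acts on this triangle, trivially on the middle term, and its eigenvalues are roots of unity. We put
\[
 \tr(g,\SF,y)=\sum_j(-1)^j\Tr\big(T,\HO^j(\phi_{g-g(y)}\SF)_y\big).
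\]

\begin{theorem}[A'Campo \cite{AC73,AC75}]\label{thm:acampo}
Let $g$ be a holomorphic germ on a manifold, vanishing to order $e$ at $y$. For $0<k<e$, the Lefschetz number of $T^k$ on the cohomology of the Milnor fibre is zero.
\end{theorem}

Thus $\tr(g,\Q,y)=1$ if $y$ is a critical point of $g$. This remains true if $g$ is constant, as the Milnor fibre is then empty. At a regular point, $\tr(g,\Q,y)=0$.

\begin{lemma}\label{lem:push}
Let $\pi\colon Y\to U$ be proper with $Y$ smooth, let $g$ be a function on $U$ and let $x\in U$. Then
\[
 \tr(g,\pi_*\Q,x)=\chi\big(\{y\in\pi^{-1}(x)\mid \mathrm{d}(g\circ\pi)_y=0\}\big).
\]
\end{lemma}
\begin{proof}
Assume $g(x)=0$. By proper base change, $(\phi_g\pi_*\Q)_x$ is the cohomology of $\pi^{-1}(x)$ with coefficients in $\phi_{g\circ\pi}\Q$, compatibly with $T$. Extend scalars to $\C$ and split this complex into generalised eigenspaces. The Euler characteristic of the cohomology of each summand is the Euler integral of its stalk Euler characteristics. The left-hand side is therefore the Euler integral of $y\mapsto\tr(g\circ\pi,\Q,y)$ over $\pi^{-1}(x)$, and Theorem \ref{thm:acampo} applies.
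\end{proof}

\subsection{Flags as critical points}

\begin{lemma}\label{lem:crit}
Let $(x,\xi)\in\mu_\dd^{-1}(0)$ and $(x,F)\in Y_\nu$. Then $\mathrm{d}(\xi\circ\pi_\nu)$ vanishes at $(x,F)$ if and only if $F\in\Fl_\nu(x,\xi)$. The same holds for flags $F$ over $\C[\epsilon]/(\epsilon^2)$.
\end{lemma}
\begin{proof}
The image of $\mathrm{d}\pi_\nu$ is the sum of $[\mathfrak{gl}_\dd,x]$ and of the space of representations preserving $F$. The form $\xi$ kills the first space because $\mu_\dd(x,\xi)=0$. It kills the second if and only if $\xi F_k\subset F_{k-1}$ for all $k$.
\end{proof}

\subsection{Microlocal stalks}\label{ss:stalks}
Fix a $\mathrm{GL}_\dd$-invariant Whitney stratification of $X_\dd$ for which all the maps $\pi_\nu$ are stratified and each component $Z$ is the closure of the conormal bundle of a stratum $S$. Then $\dim S=\dim S_Z$, and the image of $\mathrm{d}\pi_\nu$ at a point $y$ contains the tangent space at $\pi_\nu(y)$ to the stratum through $\pi_\nu(y)$.

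Let $Z^\circ\subset\Tan^*_SX_\dd$ be a dense invariant open subset of $Z$ which avoids the closures of the other conormal bundles, and on which all spherical functions are constant. Choose $(x,\xi)\in Z^\circ$, and let $\Sigma$ be a small neighbourhood of $x$ in an affine subspace complementary to $\Tan_xS$. Then $x$ is the only stratified critical point of $\xi|_\Sigma$. For $\SF\in\CP_\dd$, the complex $(\phi_{\xi-\xi(x)}(\SF|_\Sigma))_x$ is concentrated in degree $-\dim S$. We denote its cohomology by $\Phi_Z(\SF)$. Its dimension is $m_Z(\SF)$. Everything below holds for any choice of $(x,\xi)$ and $\Sigma$.

The slice $\Sigma$ is transverse to $\pi_\nu$. Hence $Y_\Sigma=\pi_\nu^{-1}(\Sigma)$ is smooth of dimension $\dim Y_\nu-\dim S$. Put $g=\xi\circ\pi_\nu|_{Y_\Sigma}$.

\begin{lemma}\label{lem:slice}
The set of critical points of $g$ is $\{x\}\times\Fl_\nu(x,\xi)$.
\end{lemma}
\begin{proof}
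A critical point of $g$ maps to a stratified critical point of $\xi|_\Sigma$, hence to $x$. At a point above $x$, the image of $\mathrm{d}\pi_\nu$ is the direct sum of $\Tan_xS$ and of the image of the tangent space of $Y_\Sigma$. Since $\xi$ vanishes on $\Tan_xS$, we conclude by Lemma \ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace} and Corollary \ref{cor:support}]
Both sides of (1) define additive functions on $\GK_0(\CP_\dd)$. They agree on $L_\nu$ by \eqref{eq:theta} and Lemmas \ref{lem:push} and \ref{lem:crit}, so they are equal.

For $(x,\xi)\in Z^\circ$, Lemmas \ref{lem:push} and \ref{lem:slice} give
\[
 \tr(\xi|_\Sigma,L_\nu|_\Sigma,x)=\chi(\Fl_\nu(x,\xi))=\rho_Z(L_\nu).
\]
By additivity, this holds with any $\SF\in\CP_\dd$ in place of $L_\nu$, which is (2). A sum of $m$ roots of unity has absolute value at most $m$, with equality only when they are all equal. This gives the last assertions of the theorem and the first assertion of the corollary.

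If $\SF$ is simple with $\SSup(\SF)=Z$, then $\Theta(\SF)$ is an integer multiple of $f_Z$. It also belongs to a $\Z$-basis, so it is $\pm f_Z$.
\end{proof}

\section{Eigenvalues of the microlocal monodromy}
We give one criterion for $T$ to be unipotent, and one for it to have several eigenvalues.

\subsection{Gradable components}
\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $(x,\xi)\in Z^\circ$ be general. The group
\[
 \{(h,z)\in\mathrm{GL}_\dd\times\C^*\mid h\cdot(x,\xi)=(x,z\xi)\}
\]
surjects onto $\C^*$. It therefore has a cocharacter projecting to $z\mapsto z^n$ for some $n>0$. This gives a $\Z$-grading of $\C^\dd$ for which $x$ has degree $0$ and $\xi$ has degree $n$. Replacing each degree $j$ by $\lfloor j/n\rfloor$, we may assume that $n=1$.

We thus have a one-parameter subgroup of $\mathrm{GL}_\dd$ which fixes $x$ and acts on the linear form $\xi$ with weight $\pm1$. In particular, $\xi(x)=0$. Take for $\Sigma$ a ball in an invariant complement of $\Tan_xS$, stable under the unit circle. Since $\SF$ is equivariant, the circle action trivialises the Milnor fibration of $\xi|_\Sigma$ together with the complex $\SF|_\Sigma$. So $T$ is the identity on the nearby cohomology, and is unipotent on $\Phi_Z(\SF)$. Theorem \ref{thm:trace} gives the formula.

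A dense orbit in $Z$ is stable under rescaling $\xi$, because $Z$ is. In types $A_n$ ($n\leq5$) and $D_4$, consider the Galois covering of the preprojective algebra defined by $\deg x=0$ and $\deg\xi=1$. Its push-down functor is dense; see \cite{GS03} and \cite[\S9]{GLS05}, which rely on \cite{DS87}. In other words, every module admits such a grading, so every component is gradable.
\end{proof}

\subsection{Isolated flags}
The next criterion is local on $\Fl_\nu(x,\xi)$: it requires no information on the other flags.

\begin{proposition}\label{prop:isolated}
Let $(x,\xi)\in Z^\circ$, and let $F$ be an isolated point of $\Fl_\nu(x,\xi)$.
\begin{enumerate}
\item If $\rho_Z=\varepsilon_Zm_Z$ for a sign $\varepsilon_Z$, then $\varepsilon_Z=(-1)^{\dim Y_\nu}$.
\item If $\Fl_\nu(x,\xi)$ has a nonzero tangent vector at $F$, then $|\rho_Z(\SF)|<m_Z(\SF)$ for some simple $\SF\in\CP_\dd$.
\end{enumerate}
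\end{proposition}
\begin{proof}
By Lemma \ref{lem:slice}, $y=(x,F)$ is an isolated critical point of $g$. Its vanishing cohomology $V$ is concentrated in degree $n=\dim Y_\nu-\dim S$, and its dimension is the Milnor number $\mu\geq1$. By proper base change, $V$ is a $T$-stable direct summand of the cohomology of $(\phi_{\xi-\xi(x)}(L_\nu|_\Sigma))_x$. By the decomposition theorem, every eigenvalue of $T$ on $V$ therefore occurs on $\Phi_Z(\SF)$ for some simple $\SF\in\CP_\dd$.

(1) By Theorem \ref{thm:trace}, all these eigenvalues equal $(-1)^{\dim S}\varepsilon_Z$. Theorem \ref{thm:acampo} gives
\[
 1=(-1)^n\Tr(T,V)=(-1)^{\dim Y_\nu}\varepsilon_Z\,\mu.
\]

(2) The tangent vector is a $\C[\epsilon]/(\epsilon^2)$-point of $Y_\Sigma$ at which $\mathrm{d}g$ vanishes, by Lemma \ref{lem:crit}. The Hessian of $g$ at $y$ is thus degenerate, and $\mu\geq2$. By the splitting lemma, $g-g(y)$ is the sum of a nondegenerate quadratic form and of a germ $g_0$, in separate variables, vanishing to order at least $3$. By the Thom--Sebastiani theorem, $T$ is the monodromy of $g_0$ up to sign. Theorem \ref{thm:acampo} with $k=2$ gives $\Tr(T^2,V)=\pm1$.

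As $\mu\geq2$, the operator $T^2$ is not unipotent. So $T$ has a non-real eigenvalue on some $\Phi_Z(\SF)$. This space is defined over $\Q$, so the conjugate eigenvalue occurs too. Hence $|\Tr(T,\Phi_Z(\SF))|<\dim\Phi_Z(\SF)$.
\end{proof}

\section{Generic modules over preprojective algebras}
In this section, we construct components whose general point has an isolated flag. We assume that $Q$ is a Dynkin quiver, with preprojective algebra $\Pi$. Then $\Lambda_\dd$ is the variety of all $\Pi$-modules of dimension $\dd$, and $\Fl_\nu(M)$ is the scheme of flags of submodules of $M$ of type $\nu$.

\subsection{The quiver of a reduced word}\label{ss:word}
Fix a reduced word $(i_1,\dots,i_t)$ for the longest element of the Weyl group. For a position $k$, let $k^+$ and $k^-$ be the next and the previous positions carrying the letter $i_k$. If there is no next one, we put $k^+=t+1$ and call $k$ \emph{frozen}. Terms indexed by a nonexistent $k^-$ are zero.

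The quiver $\Gamma$ has vertices $1,\dots,t$ and two kinds of arrows:
\begin{itemize}
\item a \emph{horizontal} arrow $k\to k^+$ for each non-frozen $k$;
\item an \emph{oblique} arrow $l\to k$ whenever $i_k$ and $i_l$ are adjacent in $Q$ and $k<l<k^+\leq l^+$.
\end{itemize}
A \emph{face} is a cycle made of two oblique arrows $l\to k\to j$ with $i_j=i_l$, followed by the horizontal arrows from $j$ to $l$.

Put $I_i=\Pi(1-e_i)\Pi$ and $J_k=I_{i_1}\cdots I_{i_k}$, so that $J_t=0$. Put $R_k=\Pi e_{i_k}/J_ke_{i_k}$ and $R=\bigoplus_kR_k$. For a $\Pi$-module $M$, we define
\[
 M_k=\{v\in M\mid J_kv=0\},\qquad n_k(M)=\dim M_k/M_{k-1},\qquad H(M)_k=\Hom(R_k,M)=e_{i_k}M_k.
\]
The quotient $M_k/M_{k-1}$ is the part of the socle of $M/M_{k-1}$ at the vertex $i_k$. The space $H(M)=\bigoplus_kH(M)_k$ is a module over $E=\End(R)^{\mathrm{op}}$. We use the following results of \cite[Chapter III]{BIRS09} and \cite[\S6, Theorem 6.6]{BIRS11}.
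\begin{enumerate}
\item[(a)] We have $\Ext^1(R,R)=0$. The $R_k$ with $k$ frozen are the indecomposable injective $\Pi$-modules.
\item[(b)] The algebra $E$ is generated by the vertices and arrows of $\Gamma$. On $H(M)$, horizontal arrows act by inclusions, and oblique arrows act through the corresponding arrows of the double quiver.
\item[(c)] The quotient of $E$ by the frozen idempotents is the Jacobian algebra of the non-frozen part of $\Gamma$, for a potential $W$ which is the sum of the faces with coefficients $\pm1$.
\end{enumerate}
The values of the signs in (c) will play no role.

\subsection{Flags and submodules}
The next lemma is a form of \cite[Theorem 1]{GLS12}.

\begin{lemma}\label{lem:flags}
Let $\delta\in\mathbb{N}^t$ vanish at the frozen positions, and put
\[
 \nu(M,\delta)=\big((i_k,\ n_k(M)-\delta_k+\delta_{k^-})\big)_{1\leq k\leq t}.
\]
The flags of type $\nu(M,\delta)$ in $M$ are in natural bijection with the quotients of the $E$-module $H(M)$ of dimension vector $\delta$. This also holds in families.
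\end{lemma}
\begin{proof}
A flag $F$ satisfies $J_kF_k=0$, so $F_k\subset M_k$. By (b), the spaces $U_k=e_{i_k}F_k$ form a submodule of $H(M)$, and its codimension is $\delta$.

Conversely, let $U$ be such a submodule. Let $k(j)$ be the last position $\leq k$ carrying the letter $j$, and put $F_k=\bigoplus_jU_{k(j)}$. Let $l=k(j)$. An arrow $j\to j'$ of the double quiver maps $H(M)_l$ to $H(M)_{l(j')}$, naturally in $M$. This map is therefore given by an element of $E$, and it sends $U_l$ into $U_{l(j')}\subset U_{k(j')}$. So $F$ is a flag of submodules. The two constructions are mutually inverse.
\end{proof}

For example, the submodules $I_{i_{l+1}}\cdots I_{i_k}R_k$, $0\leq l\leq k$, form a flag in $R_k$. The associated submodule of $H(R_k)$ contains the generator $\mathrm{id}_{R_k}$, so this flag is $((R_k)_l)_l$. The module $\Pi e_{i_k}/I_{i_l}\cdots I_{i_k}e_{i_k}$ has dimension vector $\varpi_{i_k}-\sigma_{i_l}\cdots\sigma_{i_k}\varpi_{i_k}$, where the $\sigma_i$ are the simple reflections and the $\varpi_i$ the fundamental weights \cite[\S9]{GLS11}. Hence
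\begin{equation}\label{eq:layers}
 n_l(R_k)=\langle\alpha_{i_l}^\vee,\sigma_{i_{l+1}}\cdots\sigma_{i_k}\varpi_{i_k}\rangle\quad(l\leq k),\qquad n_l(R_k)=0\quad(l>k).
\end{equation}

\subsection{Generic cokernels}
The following statement is also close to results of \cite{GLS12}.

\begin{lemma}\label{lem:generic}
Let $R^-$ and $R^+$ be direct sums of modules $R_k$, such that $R^-$ embeds in $R^+$. There is a component $Z$ such that, for general $\varphi\in\Hom(R^-,R^+)$, the module $M=\operatorname{coker}\varphi$ lies in $Z^\circ$. Moreover, $H(M)=\operatorname{coker}H(\varphi)$ and $n_k(M)=n_k(R^+)-n_k(R^-)$.
\end{lemma}
\begin{proof}
For injective $\varphi$, the last two assertions follow from $\Ext^1(R,R^-)=0$. All these cokernels thus lie in one stratum $\Lambda'\subset\Lambda_\dd$, defined by fixing the numbers $n_k$.

A nonempty stratum of this form is irreducible and dense in a component $Z$. This follows by induction on the length of the word from the standard correspondence which removes the socle at the vertex $i_1$. That correspondence is given by smooth maps with connected fibres, and it matches irreducible components; see \cite[\S12]{Lus91} and \cite[\S5.2]{KS97}.

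On $\Lambda'$, the dimension of $\Hom(R^+,M')$ is constant, so these spaces form a vector bundle. A surjection $R^+\to M$ with kernel $R^-$ therefore extends to a family of surjections $R^+\to M'$, for $M'$ near $M$ in $\Lambda'$. Since $R^-$ is rigid, its orbit is open, and the nearby kernels are isomorphic to $R^-$. So the cokernels fill a nonempty open subset of $\Lambda'$, which meets $Z^\circ$. The set of injective $\varphi$ with cokernel in $Z^\circ$ is then open and nonempty.
\end{proof}

\subsection{Construction of isolated flags}
Let $D$ be a set of non-frozen positions. We split the arrows between vertices of $D$ into two sets $A$ and $B$. A representation of $\Gamma$ of dimension vector $1_D$ is given by scalars $a=(a_e)_{e\in A}$ and $b=(b_e)_{e\in B}$. Let $W_D(a,b)$ be the sum of the terms of $W$ given by the faces contained in $D$. By (c), a nilpotent representation is an $E$-module if and only if all partial derivatives of $W_D$ vanish at $(a,b)$. We assume that:
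\begin{enumerate}
\item[(i)] $A$ contains no oriented cycle;
\item[(ii)] every face contained in $D$ has at least two arrows in $B$;
\item[(iii)] every critical point of $W_D$ with $a\in(\C^*)^A$ has $b=0$.
\end{enumerate}
For $k\in D$, let $r_k$ be the number of arrows of $A$ ending at $k$. We call $k$ a \emph{source} if $r_k=0$. Put
\begin{equation}\label{eq:presentation}
 R^-=\bigoplus_{r_k>0}R_k^{\oplus(r_k-1)},\qquad R^+=I\oplus I\oplus\bigoplus_{r_k=0}R_k,
\end{equation}
where $I$ is the injective hull of $R^-$. The second copy of $I$ only serves to simplify a parity computation.

\begin{proposition}\label{prop:thin}
Let $M$ be the cokernel of a general morphism $\varphi\colon R^-\to R^+$. Then $\Fl_{\nu(M,1_D)}(M)$ has an isolated point. If the Hessian of $W_D(a,-)$ at $b=0$ is degenerate for all $a\in(\C^*)^A$, there is a nonzero tangent vector at this point.
\end{proposition}
\begin{proof}
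By Lemmas \ref{lem:flags} and \ref{lem:generic}, we have to study the quotients of dimension $1_D$ of the projective $E$-module $P=H(R^+)$ which kill the image of $H(\varphi)$. The morphism $\varphi$ consists of independent general vectors $\varphi_{k,j}\in P_k$, for $k\in D$ and $1\leq j<r_k$.

A quotient of $P$ of dimension $1_D$ is a module $(a,b)$ with a vector $v_k$ at each source, up to rescaling at the vertices. The frozen generators of $P$ necessarily map to zero. Consider the open set where all $a_e$ and all $v_k$ are nonzero. Using (i), we remove the rescaling by setting $v_k=1$ at each source, and $a_e=1$ for one chosen arrow of $A$ ending at each other vertex. By (i)--(iii), the points of this open set are exactly those with $b=0$, the remaining $a_e\in\C^*$ being arbitrary.

For such a point and a vertex $k$ with $r_k>0$, the quotient map $P_k\to\C$ has the form
\[
 \sum_{e\in A\text{ ending at }k}a_e\lambda_e.
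\]
The linear forms $\lambda_e$ depend only on the arrows ending at vertices which precede $k$ in the acyclic quiver $(D,A)$. They are linearly independent: a path in $A$ from a source to $k$ with last arrow $e$ gives an element of $P_k$ on which $\lambda_e$ alone is nonzero.

We solve the equations vertex by vertex, in an order compatible with $A$. At $k$, they read
\[
 \sum_ea_e\lambda_e(\varphi_{k,j})=0\qquad(1\leq j<r_k).
\]
The matrix of this system is a general $(r_k-1)\times r_k$ matrix. So there is exactly one normalised solution, and its entries are nonzero. Hence our open set contains exactly one quotient of $H(M)$, which is the required isolated point.

The Jacobian matrix of these equations with respect to the free variables $a_e$ is block triangular and invertible. By (ii), the linearised relations $\partial W_D=0$ at $b=0$ only say that the variation $\dot b$ lies in the kernel of the Hessian of $W_D(a,-)$. Given such a $\dot b\neq0$, we can therefore solve the linearised equations for $\dot a$. This gives a nonzero tangent vector.
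\end{proof}

\section{Two counterexamples}
We now prove Theorem \ref{thm:negative}. By taking $\dd$ supported on a full subquiver, we may assume that $Q$ has type $D_6$ or $D_{13}$. We name the vertices as follows, the long arm ending at $u$ in type $D_6$:
\[
\begin{array}{ccccccccccc}
 &&q&&&&&&&&\\
 &&|&&&&&&&&\\
 p&-&c&-&r&-&s&-&u&-&\cdots
\end{array}
\]

\subsection{Type $D_6$}
Consider the word $(i_1,\dots,i_{21})$ in the second row of the following table. The other rows are explained below, and empty entries are zero.
\[
\setlength{\arraycolsep}{3.2pt}
\begin{array}{c|ccccccccccccccccccccc}
k&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21\\
i_k&r&c&s&p&r&u&c&s&q&r&c&p&r&c&s&q&r&u&c&s&r\\\hline
n_k(R_1)&1\\
n_k(R_5)&1&1&1&0&1\\
n_k(R_{13})&2&2&1&1&1&1&0&1&1&0&1&0&1\\
n_k(R_{17})&2&1&2&1&1&1&1&0&2&0&1&1&1&1&1&0&1\\\hline
n_k&2&2&2&2&1&2&1&1&3&0&2&1&2&1&1&0&1&0&0&0&0\\
n'_k&1&1&1&1&1&1&1&1&2&1&2&2&1&1&1&1&1&1&1&1&1
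\end{array}
\]
Let $p,c,r,s,u$ be the transpositions $(12),(23),(34),(45),(56)$, and let $q$ be the signed transposition of $1$ and $2$. The product of the word is the signed permutation $[-1,2,3,-6,-5,-4]$. This element has $9$ inversions and $12$ pairs of entries with negative sum, so its length is $21$ and the word is reduced. We extend it to a reduced word for the longest element.

\subsubsection{The isolated flag}
Take
\[
 D=\{1,2,\dots,9,11,13,14,15,17\}.
\]
None of these positions is frozen. There are $25$ arrows between them. We let $A$ consist of the $14$ arrows in the paths
\[
 13\to11\to4\to2\to1,\qquad 13\to8\to5,\qquad 17\to14\to9\to7\to5,\qquad 17\to15\to6\to3\to1.
\]
The other $11$ arrows form $B$. We denote them by $b_1,\dots,b_{11}$, in the order
\[
 2\to7,\ \ 7\to11,\ \ 11\to14,\ \ 14\to13,\ \ 13\to17,\ \ 15\to13,\ \ 8\to15,\ \ 3\to8,\ \ 5\to3,\ \ 1\to5,\ \ 5\to2.
\]
There are $11$ faces contained in $D$. The $j$-th one consists of $b_j$, $b_{j+1}$ (indices modulo $11$) and the $j$-th of the paths
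\begin{gather*}
 11\to4\to2,\quad 14\to9\to7,\quad 13\to11,\quad 17\to14,\quad 17\to15,\quad 13\to8,\\
 15\to6\to3,\quad 8\to5,\quad 3\to1,\quad 2\to1,\quad 7\to5.
\end{gather*}
These faces form a M\"obius band with boundary $A$. We have
\[
 W_D=\sum_{j\in\Z/11}\kappa_jb_jb_{j+1},
\]
where each $\kappa_j$ is, up to sign, a monomial in $a$.

Conditions (i) and (ii) are clear. At a critical point with $a\in(\C^*)^A$, the derivative with respect to $b_j$ shows that $b_{j+1}$ is a nonzero multiple of $b_{j-1}$. As $11$ is odd, either all the $b_j$ vanish or none does. The derivative with respect to the arrow $13\to11$ gives $b_3b_4=0$. So (iii) holds.

Here \eqref{eq:presentation} reads $R^-=R_1\oplus R_5$ and $R^+=R_{13}\oplus R_{17}\oplus I\oplus I$. Let $M\in Z^\circ$ be a general cokernel, as in Lemma \ref{lem:generic}. It has exactly one flag of type $\nu=\nu(M,0)$, by Lemma \ref{lem:flags}. It has an isolated flag of type $\nu'=\nu(M,1_D)$, by Proposition \ref{prop:thin}.

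\subsubsection{The parity}
The middle rows of the table are given by \eqref{eq:layers}. The last two are
\[
 n_k=n_k(R_{13})+n_k(R_{17})-n_k(R_1)-n_k(R_5),\qquad n'_k=n_k-1_D(k)+1_D(k^-).
\]
The multiplicities of $\nu$ and $\nu'$ are $n_k+2n_k(I)$ and $n'_k+2n_k(I)$. For a type with multiplicities $(n_k)$, the dimension of the variety $Y$ is the integral quadratic form
\[
 \sum_{k<l,\ i_k=i_l}n_kn_l\ +\sum_{k<l,\ i_l\to i_k\text{ in }Q}n_kn_l.
\]
Its parity is not affected by the terms $2n_k(I)$. Reversing an arrow between $i$ and $j$ replaces its contribution $C$ by $\dd_i\dd_j-C$. The parity of $\dim Y_\nu-\dim Y_{\nu'}$ is thus independent of the orientation.

Orient $Q$ so that $c$ and $s$ are sinks. The two sums are $33$ and $52$ for $(n_k)$, and $40$ and $52$ for $(n'_k)$. Hence
\[
 \dim Y_\nu\equiv85,\qquad \dim Y_{\nu'}\equiv92\pmod 2.
\]
If $\rho_Z=\varepsilon_Zm_Z$, Proposition \ref{prop:isolated}(1) gives both $\varepsilon_Z=-1$ and $\varepsilon_Z=1$. This proves Theorem \ref{thm:negative}(1).\qed

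\subsection{Type $D_{13}$}
The Coxeter number is $24$. We use the bipartite reduced word for the longest element, made of blocks numbered $0,\dots,23$. Even blocks list the vertices at odd distance from $c$, and odd blocks list the others. We write $i_\ell$ for the position of the letter $i$ in block $\ell$. It is non-frozen for $\ell\leq21$. The arrows are $i_\ell\to i_{\ell+2}$ and $i_\ell\to j_{\ell-1}$ for $j$ adjacent to $i$. The faces are the triangles
\[
 i_\ell\to i_{\ell+2}\to j_{\ell+1}\to i_\ell.
\]
Let $D$ consist of the following $46$ positions $i_\ell$.
\[
\begin{array}{c|l}
 i&\ell\\\hline
 p&4,6,8,12,14,16\\
 q&2,4,10,12,16,18\\
 c&1,3,5,7,9,11,13,15,17,19\\
 r&0,2,6,8,10,12,18,20\\
 s&1,3,5,7,11,13,15,17,19\\
 u&2,4,6,12,14,16,18
\end{array}
\]
There are $50$ triangles contained in $D$. Their numbers between the rows $(p,c)$, $(q,c)$, $(c,r)$, $(r,s)$ and $(s,u)$ are $10$, $9$, $11$, $8$ and $12$. Let $A$ consist of the arrows lying in exactly one of these triangles, together with $r_8\to c_7$ and $c_{11}\to r_{10}$. Let $B$ consist of the other arrows. We write
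\[
 h_\ell=(c_{\ell-1}\to c_{\ell+1}),\qquad y=(p_6\to c_5),\qquad y'=(c_7\to p_6).
\]

\subsubsection{The potential}
The triangle $h_6yy'$ has its three arrows in $B$. Each of the other $49$ triangles has exactly one arrow in $A$, so (ii) holds. An oriented cycle in $A$ would contain a horizontal arrow followed by an oblique one. These two arrows would lie in a common triangle, so (i) holds as well.

View each of the $49$ triangles as an edge joining its two arrows in $B$. Following the strips of triangles, we find that the resulting graph on $B$ is the union of nine paths with disjoint interiors:
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccc|ccc|ccc}
\text{ends}&y,h_4&h_4,h_2&h_2,h_6&y',h_8&h_8,h_{10}&h_{10},h_{12}&h_{12},h_{16}&h_{16},h_{18}&h_{18},h_{12}\\
\text{rows besides }c&p&q&r,s,u&p&r&q&p&q&r,s,u\\
\text{length}&2&3&13&2&3&3&5&3&15
\end{array}
\]
Thus it consists of:
\begin{itemize}
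\item a path $v_0=y,v_1,\dots,v_{18}=h_6$;
\item a path $z_0=y',z_1,\dots,z_8=h_{12}$;
\item a cycle $w_0=z_8,w_1,\dots,w_{22}$ of length $23$.
\end{itemize}
For $a\in(\C^*)^A$, and with all coefficients $*$ nonzero, we have
\[
 W_D=\sum_{j=0}^{17}*\,v_jv_{j+1}+\sum_{j=0}^{7}*\,z_jz_{j+1}+\sum_{j\in\Z/23}*\,w_jw_{j+1}\ \pm\ v_0v_{18}z_0.
\]

\subsubsection{The critical points}
Consider a critical point with $a\in(\C^*)^A$. The derivatives with respect to $w_1,\dots,w_{22}$ show that every $w_j$ is a nonzero multiple of $w_0$. The arrow $q_{16}\to q_{18}$ lies in only one triangle, and the corresponding derivative says that a product $w_jw_{j+1}$ is zero. So all the $w_j$ vanish.

The derivatives with respect to $z_8,z_7,\dots,z_1$ now give $z_7=\dots=z_0=0$. The derivative with respect to $z_0$ gives $v_0v_{18}=0$. Those with respect to $v_1,v_3,\dots,v_{17}$ show that $v_0,v_2,\dots,v_{18}$ are nonzero multiples of one another, so they all vanish. Finally, the derivatives with respect to $v_0,v_2,\dots,v_{16}$ give $v_1=v_3=\dots=v_{17}=0$. This proves (iii).

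The Hessian at $b=0$ has the form $\sum*\,v_jv_{j+1}$ as an orthogonal summand. This form is degenerate, since it has $19$ variables and vanishes on the $10$-dimensional subspace $v_1=v_3=\dots=v_{17}=0$. By Lemma \ref{lem:generic} and Proposition \ref{prop:thin}, there is a module in some $Z^\circ$ having an isolated flag with a nonzero tangent vector. Proposition \ref{prop:isolated}(2) proves Theorem \ref{thm:negative}(2).\qed

\section{Remaining cases}
Both counterexamples use an odd cycle of faces passing through the three arms at the branch vertex. This has no analogue in type $A$, and we leave open the conjecture of \cite{DX22} for $A_n$ with $n\geq6$. By Theorem \ref{thm:trace}, it is equivalent to the unipotence of $T$ on all the spaces $\Phi_Z(\SF)$.

We also leave open, outside the cases of Theorem \ref{thm:positive}, the second inclusion conjectured in \cite[\S1.5]{GLS05}. By the same theorem, it amounts to the nonvanishing of $\Tr(T,\Phi_Z(\SF))$ whenever $\SF$ is simple and $\Phi_Z(\SF)\neq0$.

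\end{document}
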